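\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\wsp}{wsp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of lower bounds on the weak splitting number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavallo, Collari and Conway showed that a real-valued link invariant whose variation under crossing changes is bounded gives a lower bound on the weak splitting number. We prove their theorem in a few lines, by estimating the effect of one crossing change on the bound itself. Two applications of the theorem then give their multivariable signature bound, in a stronger form which is sharp on an infinite family of $2$-bridge links.
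\end{abstract}

\maketitle

\section{Introduction}

A link is \emph{completely split} if its components lie in pairwise disjoint balls. Every link $L\subset \bS^3$ can be made completely split by changing crossings, and the least number of changes that suffices is its \emph{weak splitting number} $\wsp(L)$. This note gives a short proof of a general lower bound on $\wsp(L)$.

The study of $\wsp$ goes back to Adams~\cite{Adams}. Lower bounds have been extracted from the Alexander polynomial~\cite{BFP}, from the multivariable signature~\cite{Thesis} and from slice-torus invariants~\cite{CC}. Cavallo, Collari and Conway~\cite{CCC} derived the last two from a single theorem, whose statement requires some terminology.

Our links are ordered and oriented, so that invariants of unordered links are included. A crossing change is a \emph{self} crossing change if its two strands lie on the same component, and is \emph{mixed} otherwise. It is \emph{positive} if the crossing is negative before the change. For $L=K_1\cup\ldots\cup K_\ell$, we write
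\[
L^\circ:=K_1\sqcup\ldots\sqcup K_\ell
\qquad\text{and}\qquad
\lambda(L):=\sum_{i<j}|\lk(K_i,K_j)|,
\]
where $\sqcup$ denotes the split union.

\begin{thm}[{\cite[Theorem 1.2]{CCC}}]\label{thm:main}
Let $I$ be a real-valued link invariant, and let $a,b,b'$ be real numbers with $\delta:=(b-a)-b'\geq 0$. Assume that
\begin{enumerate}
\item $I(L)-I(L')\in[a,b]$ whenever a positive self crossing change takes $L$ to $L'$;
\item $|I(L)-I(L')|\leq b'$ whenever a mixed crossing change takes $L$ to $L'$.
\end{enumerate}
Then every link $L$ satisfies
\begin{equation}\label{eq:main}
|I(L)-I(L^\circ)|+\delta\,\lambda(L)\leq (b-a)\wsp(L).
\end{equation}
\end{thm}

The proof in~\cite{CCC} is elementary, but has several stages. It follows the difference $I(L)-I(L^\circ)$ along a minimal splitting sequence, treating positive and negative crossings separately. It then counts the self and the mixed changes, and converts the number of mixed changes into linking numbers by a lemma adapted from~\cite[Lemma 2.1]{CFP}.

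We keep from~\cite{CCC} the observation that a self crossing change acts on $L$ and on $L^\circ$ with the same sign. The simplification is to treat the whole left-hand side of~\eqref{eq:main}, linking term included, as one invariant. The number $\delta$ is exactly the weight for which both kinds of crossing change move this invariant by at most $b-a$. The theorem then follows from one triangle inequality, in the way one usually bounds an unknotting number. No counting, sign cases or linking lemma are needed.

We next turn to the multivariable signature $\sigma_L$ and nullity $\eta_L$ of Cimasoni and Florens~\cite{CF}, which are defined on $\T^\ell_*:=(\bS^1\setminus\{1\})^\ell$. Applying Theorem~\ref{thm:main} to $\sigma+\eta$ and to $\sigma-\eta$ gives the following result.

\begin{thm}\label{thm:signature}
For a link $L=K_1\cup\ldots\cup K_\ell$ and $\omega=(\omega_1,\ldots,\omega_\ell)\in\T^\ell_*$, set
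\[
X:=\sigma_L(\omega)-\sum_{i=1}^\ell\sigma_{K_i}(\omega_i),
\qquad
Y:=\eta_L(\omega)-\sum_{i=1}^\ell\eta_{K_i}(\omega_i)-\ell+1 .
\]
Then
\begin{equation}\label{eq:new}
|X|+|Y|+\lambda(L)\leq 2\wsp(L).
\end{equation}
In particular,
\begin{equation}\label{eq:old}
|X|+|Y|+3\lambda(L)\leq 4\wsp(L).
\end{equation}
\end{thm}

Inequality~\eqref{eq:old} is \cite[Theorem 1.1]{CCC}, where it is credited to Conway's thesis~\cite[Proposition 4.4.5]{Thesis}. It is proved in~\cite{CCC} through an intermediate result on families of invariants, which we do not need. That argument uses only the size of the change in $\sigma\pm\eta$ under a self crossing change. The stronger inequality~\eqref{eq:new} comes from also using its sign, and it can double the resulting bound; see Example~\ref{ex:bridge}.

The use of $\sigma\pm\eta$ is borrowed from work on unlinking numbers: see Nagel and Owens~\cite[Lemma 2.1]{NO} for the classical signature, and~\cite[Section 2.3]{Survey} for the Levine--Tristram signature. An inequality of the same shape as~\eqref{eq:new}, for the unlinking number and without the terms coming from the components, is stated at the end of~\cite[Section 3]{CCZ}.

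\subsection*{Organisation}
Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main}, which quotes no earlier result. In Section~\ref{sec:signature}, we deduce Theorem~\ref{thm:signature} and compare the two signature bounds. Statement numbers in~\cite{CCC,CCZ} are those of the arXiv versions.

\section{The general bound}\label{sec:general}

We prove Theorem~\ref{thm:main}, and then note that the argument applies to vector-valued invariants as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi(L)$ be the left-hand side of~\eqref{eq:main}. As $\Phi$ vanishes on completely split links, it suffices to show that $|\Phi(L)-\Phi(L')|\leq b-a$ when $L$ and $L'$ differ by one crossing change. Name the links so that the change from $L$ to $L'$ is positive, and set $x:=I(L)-I(L')$ and $y:=I(L^\circ)-I(L'^{\circ})$. Since $\delta\geq0$, the triangle inequality gives
\begin{equation}\label{eq:step}
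|\Phi(L)-\Phi(L')|\leq |x-y|+\delta\,|\lambda(L)-\lambda(L')|.
\end{equation}

A mixed change preserves the knot type of each component, so $y=0$, and it alters a single linking number by $1$. The right-hand side of~\eqref{eq:step} is then at most $b'+\delta=b-a$.

A self change preserves $\lambda$. Drawing the components side by side, we see that the same positive self change takes $L^\circ$ to $L'^{\circ}$. Hence $x$ and $y$ both lie in $[a,b]$, and the right-hand side of~\eqref{eq:step} is again at most $b-a$.
\end{proof}

\begin{rem}\label{rem:norm}
The proof uses nothing about $[a,b]$ except its diameter. Suppose that $I$ takes values in a normed space, that the differences in (1) lie in a set of diameter at most $D$, and that those in (2) have norm at most $b'\leq D$. With norms in place of absolute values, the same lines give
\[
\|I(L)-I(L^\circ)\|+(D-b')\lambda(L)\leq D\wsp(L).
\]
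The bound for families of invariants in~\cite[Proposition 2.5]{CCC} is the case of $\R^k$ with the norm $\sum_j|x_j|$, the set being a ball centred at the origin.
\end{rem}

\section{The signature bound}\label{sec:signature}

\subsection{C-complexes}
This subsection recalls the definition of $\sigma_L$ and $\eta_L$, together with the three standard facts that we use.

\medbreak
A \emph{C-complex} for $L=K_1\cup\ldots\cup K_\ell$ is a union $F=F_1\cup\ldots\cup F_\ell$ of Seifert surfaces for the $K_i$, with no triple points and with clasps as the only double intersections. For $\varepsilon\in\{\pm1\}^\ell$, let $x^\varepsilon$ be the result of pushing a cycle $x$ off $F$, to the $\varepsilon_i$-side of each $F_i$. Let $A^\varepsilon$ be the matrix of the form $(x,y)\mapsto\lk(x^\varepsilon,y)$ in a fixed basis of $H_1(F)$. For $\omega\in\T_*^\ell$, these matrices combine into the Hermitian matrix
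\[
H(\omega)=\sum_{\varepsilon}\prod_{i=1}^\ell(1-\overline{\omega}_i^{\,\varepsilon_i})\,A^\varepsilon .
\]

\begin{defn}
The integer $\sigma_L(\omega)$ is the signature of $H(\omega)$. The integer $\eta_L(\omega)$ is $\dim\ker H(\omega)+\beta_0(F)-1$, where $\beta_0(F)$ counts the connected components of $F$.
\end{defn}

Both integers depend only on $L$ and $\omega$; see~\cite[Theorem 2.1]{CF}, as well as~\cite{DMO} for the moves relating C-complexes.

\begin{prop}\label{prop:facts}
Let $L=K_1\cup\ldots\cup K_\ell$ be a link and let $\omega\in\T^\ell_*$.
\begin{enumerate}
\item[(i)] Any Seifert surfaces for the $K_i$ can be isotoped to form a C-complex, possibly disconnected, inside any prescribed neighbourhood of their union. During this process, $L$ moves by an isotopy in that neighbourhood.
\item[(ii)] $\sigma_{L^\circ}(\omega)=\sum_i\sigma_{K_i}(\omega_i)$ and $\eta_{L^\circ}(\omega)=\sum_i\eta_{K_i}(\omega_i)+\ell-1$.
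\item[(iii)] If a mixed crossing change takes $L$ to $L'$, then
\[
|\sigma_L(\omega)-\sigma_{L'}(\omega)|+|\eta_L(\omega)-\eta_{L'}(\omega)|=1.
\]
\end{enumerate}
\end{prop}

Item (i) is given by the proof of~\cite[Lemma 1]{Cimasoni}, which removes circles, triple points and ribbons by pushing along arcs contained in the surfaces. Item (ii) is~\cite[Proposition 2.13]{CF}. Item (iii) is the first step in the proof of~\cite[Theorem 3.1]{CCZ}: the change adds a clasp to a connected C-complex, and so adds one row and one column to $H(\omega)$.

\subsection{Self crossing changes}
We verify that $\sigma\pm\eta$ satisfies the first hypothesis of Theorem~\ref{thm:main}, and then prove Theorem~\ref{thm:signature}. The next lemma is the multivariable form of~\cite[Lemma 2.1]{NO}; for closely related statements, see~\cite[Section 5]{CF} and~\cite[Lemma 6.2]{BC}. We include a proof valid at every $\omega\in\T^\ell_*$.

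\begin{lemma}\label{lem:self}
If a positive self crossing change takes $L$ to $L'$, then for either choice of sign,
\[
\bigl(\sigma_L(\omega)\pm\eta_L(\omega)\bigr)-\bigl(\sigma_{L'}(\omega)\pm\eta_{L'}(\omega)\bigr)\in\{0,2\}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the boundary of a small disc which the two strands of the crossing pierce in opposite directions. The crossing change is a left-handed full twist along this disc, that is, $(+1)$-surgery on $C$. Both strands lie on one component, so $\lk(C,K_i)=0$ for all $i$. By tubing along arcs of $C$, we find a Seifert surface for each $K_i$ that misses $C$. Proposition~\ref{prop:facts}(i) then gives a C-complex $F$ for $L$ that misses $C$. After the surgery, the same $F$ is a C-complex for $L'$.

The surgery lowers the linking number of disjoint cycles $x,y\subset\bS^3\setminus C$ by $\lk(x,C)\lk(y,C)$. Moreover, $\lk(x^\varepsilon,C)=\lk(x,C)$ for every cycle $x$ in $F$. If $v$ is the column vector of linking numbers of the basis of $H_1(F)$ with $C$, each $A^\varepsilon$ is therefore replaced by $A^\varepsilon-vv^T$. Summing over $\varepsilon$, the matrix for $L'$ is
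\[
H'(\omega)=H(\omega)-c\,vv^T,\qquad\text{where } c=\prod_{i=1}^\ell(2-\omega_i-\overline\omega_i)>0 .
\]
Thus $H'(\omega)\leq H(\omega)$, and the two forms agree on a subspace of codimension at most one. In passing from $H(\omega)$ to $H'(\omega)$, the number $n_+$ of positive eigenvalues falls by $0$ or $1$, and the number $n_-$ of negative eigenvalues rises by $0$ or $1$. The lemma follows because
\[
\sigma+\eta=r-2n_-\qquad\text{and}\qquad\sigma-\eta=2n_+-r,
\]
where $r=\operatorname{rank}H_1(F)+\beta_0(F)-1$ is the same for both links.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signature}]
By Lemma~\ref{lem:self} and Proposition~\ref{prop:facts}(iii), Theorem~\ref{thm:main} applies to both invariants $I(L)=\sigma_L(\omega)\pm\eta_L(\omega)$, with $a=0$, $b=2$ and $b'=\delta=1$. By Proposition~\ref{prop:facts}(ii), its conclusion reads
\[
|X\pm Y|+\lambda(L)\leq2\wsp(L).
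\]
One of the two numbers $|X\pm Y|$ equals $|X|+|Y|$, which proves~\eqref{eq:new}. A crossing change alters $\lambda$ by at most one, so $2\lambda(L)\leq 2\wsp(L)$. Adding this to~\eqref{eq:new} gives~\eqref{eq:old}.
\end{proof}

\subsection{Comparing the two signature bounds}
We close with a family of links on which~\eqref{eq:new} is an equality.

\begin{exa}\label{ex:bridge}
For $p\geq q\geq1$, let $L$ be the $2$-bridge link with Conway normal form $C(2p,1,2q)$. The middle crossing of its standard diagram is a self crossing, and changing it produces $C(2p,-1,2q)$. This link has fraction
\[
2p-\frac{2q}{2q-1}=(2p-2)+\frac{2q-2}{2q-1},
\]
so it is $C(2p-2,1,2q-2)$, to be read as $C(2p-2)$ if $q=1$. After $q$ self crossing changes we thus reach the $(2,2(p-q))$-torus link, up to mirror image, and $p-q$ mixed changes split it. Hence $\lambda(L)=p-q$ and $\wsp(L)\leq p$.

The components of $L$ are unknotted, and the proof of~\cite[Theorem 4.7]{CCZ} shows that $\sigma_L(-1,-1)=1-p-q$ and $\eta_L(-1,-1)=0$. The left-hand side of~\eqref{eq:new} is therefore
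\[
(p+q-1)+1+(p-q)=2p .
\]
We conclude that $\wsp(L)=p$ and that~\eqref{eq:new} is sharp.

For $p=q=t$, these are, up to mirror image, the links $L_t$ of~\cite[Proposition 2.7]{CCC}. It is shown there that~\eqref{eq:old} gives at most $\lceil t/2\rceil$ for every $\omega$, and the value $\wsp(L_t)=t$ is obtained from slice-torus invariants instead.
\end{exa}

\end{document}
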